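\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathptmx}
\usepackage[matrix,arrow]{xy}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\cc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\ff}{\mathfrak}
\newcommand{\op}{{\rm op}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\OF}{\Omega_{\ff F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem*{defs}{Definition}
\newtheorem*{rem}{Remark}
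\newtheorem*{exa}{Example}

\begin{document}

\title{Morphisms in the derived categories of associative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha's left derived category of rings is shown to be left
triangulated for every family of fibrations, and to embed fully
faithfully in his homotopy category of simplicial functors. This answers
a question he asked in 2006. Without his saturation hypothesis the loop
ring has to be replaced, as an example shows. We then compute morphisms.
For surjective fibrations there is an explicit formula valid for all
rings. If the target is a noetherian normal domain, derived morphisms are
ordinary homotopy classes and the stable mapping spectrum is a suspension
spectrum. In particular, the morphisms from $\Omega^m\bb Z$ to
$\Omega^n\bb Z$ form $\pi_n(S^m)$. Finally, Morita stable morphisms from
any ring to a regular noetherian ring, commutative or not, are identified
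with the homotopized $K$-theory of bimodules.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Polynomial homotopy entered algebraic $K$-theory through the work of
Karoubi and Villamayor~\cite{KV} and Gersten~\cite{Ger}. It provides a
path ring $EA=tA[t]$, a loop ring $\Omega A=(t^2-t)A[t]$ and simplicial
mapping spaces
   $$\Sing(A,B)=\Hom(A,B[\Delta]).$$
These spaces do not in general have Mayer--Vietoris sequences for fibre
products along surjections.

Garkusha~\cite{Gar} imposes such sequences by localization. He starts
with an admissible category of rings $\Re$ and a family $\ff F$ of
surjections, called fibrations. From these he builds a homotopy category
$\Ho_{I,J,\bullet}(\Re)$ of simplicial functors, whose objects represent
homology theories, and a left derived category $D^-(\Re,\ff F)$. His main
theorem states that $D^-(\Re,\ff F)$ is left triangulated, with loop
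functor $\Omega$, provided that $\ff F$ is \emph{saturated}, that is,
contains the evaluations $EA\to A$. Inverting $\Omega$ then gives a
triangulated category $D(\Re,\ff F)$. He asks in~\cite[\S5.1]{Gar}
whether $A\mapsto rA=\Hom(A,-)$ embeds $D^-(\Re,\ff F)$ fully faithfully
in $\Ho_{I,J,\bullet}(\Re)$.

Later work has dealt with the stable categories: $D(\Re,\ff F)$, its
Morita stable quotient $D_{mor}(\Re,\ff F)$, and the category $kk$ of
Corti\~nas and Thom~\cite{CT}. Their universal properties are studied
in~\cite{GarU}. For linearly split surjections and categories closed under
tensor algebras, Garkusha~\cite{GarI,GarII} constructed spectra
$\bb K(A,B)$ and $\bb K^{mor}(A,B)$ representing their morphisms, and
proved the stable analogue of the embedding. The homotopy groups of these
spectra are colimits of homotopy classes over iterated universal
extensions; see also Rodr\'\i guez Cirone~\cite{RC}. Ellis and
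Rodr\'\i guez Cirone~\cite{ER} realized $kk$ by a stable
$\infty$-category. As far as we know, the original question has remained
open, and the spectra $\bb K(A,B)$ and $\bb K^{mor}(A,B)$ have not been
identified even when $A=B$ is the ground ring.

We begin by removing the saturation hypothesis and answering the question
(Theorems~\ref{embed} and~\ref{nonsat}).

\begin{theo}
For every admissible $\Re$ and every family of fibrations $\ff F$, the
category $D^-(\Re,\ff F)$ is left triangulated with respect to a loop
functor $\OF$, and
   $$r:D^-(\Re,\ff F)^{\op}\longrightarrow\Ho_{I,J,\bullet}(\Re)$$
is fully faithful. It stays fully faithful after stabilization. If
$\ff F$ is saturated, then $\OF\cong\Omega$. There are non-saturated
families for which the rotation axiom fails if $\Omega$ is used instead
of $\OF$.
\end{theo}

The positive assertions here are formal. The triangulation goes back in
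substance to Brown~\cite{B}, and the embedding is deduced from a theorem
of Cisinski~\cite{Cis}. Localizations of categories of fibrant objects
are used in a similar way in~\cite{LN,Bu,ER}. Most of the paper is
concerned with computing the morphisms. The next statement collects
Theorems~\ref{formula} and~\ref{normal}.

\begin{theo}
$(1)$ Let $\ff F$ consist of all surjections. Each $A\in\Re$ has an
explicit directed system of covers $A_\lambda\to A$ such that
$D^-(\Re,\ff F)(A,B)=\colim_\lambda[A_\lambda,B]$ for all $B\in\Re$.

$(2)$ Let $\ff F$ be arbitrary and let $R\in\Re$ be a completely
integrally closed domain, for instance a noetherian normal domain. Then
for every $A\in\Re$
   $$D^-(\Re,\ff F)(A,\OF^nR)=\pi_n\Sing(A,R),\qquad
     \bb K(A,R)\simeq\Sigma^\infty\Sing(A,R).$$
\end{theo}

By (1), the left derived category of \emph{all} rings has small
Hom-sets. By (2), finite pointed spaces embed fully faithfully in it,
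and $\bb K(\bb Z,\bb Z)$ is the sphere spectrum. Part (2) also gives a
negative answer to the question in~\cite{GarII} about the space
$\cc K^\sigma(\bb C,\bb C)$ (Corollary~\ref{sigma}). For surjective
fibrations, Theorem~\ref{nagata} extends (2) to all Nagata rings, hence to
all finitely generated commutative rings. It does so in every degree
except the unstable degree zero, where the extension is false.

Once matrices are inverted, the target may be noncommutative
(Theorem~\ref{morita}). Let $G(A,B)$ be the $K$-theory spectrum of
$A$-$B$-bimodules which are finitely generated over $B$, modulo that of
the bimodules on which $A$ acts by zero.

\begin{theo}
Let $\ff F$ consist of all surjections. For every ring $A$ and every
regular right noetherian ring $B$ there is an equivalence
   $$\bb K^{mor}(A,B)\simeq\bigl|\,[n]\mapsto G(A,B[\Delta^n])\,\bigr|.$$
In particular $\bb K^{mor}(A,B)$ is connective, and
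$\bb K^{mor}(\bb Z,B)\simeq K(B)$.
\end{theo}

The right hand side is a noncommutative version of the bivariant
$K$-theory of Grayson and Walker~\cite{Gr,Wa}, on which the $K$-motives
of~\cite{GP} are based. The problem of computing bivariant groups by
correspondences is considered in~\cite{GarU}. For $C^*$-algebras, the link
between finite-dimensional representations and connective theories is
known from Segal~\cite{Se} and Thom~\cite{Th}. We do not obtain a
corresponding formula for $kk$.

\subsubsection*{Organization of the paper}
Section~\ref{prel} recalls the definitions, and Section~\ref{emb} proves
the embedding. The general formula for morphisms is the subject of
Section~\ref{cov}, and commutative targets are treated in
Section~\ref{comm}. The non-saturated example is in Section~\ref{sat}.
Section~\ref{mor} computes the Morita stable theory. The results on
$\infty$-categories that we quote are stated in the Addendum.

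\section{Preliminaries}\label{prel}

Fix a commutative unital ring $k$. An \emph{algebra} is an associative
$k$-algebra; neither algebras nor homomorphisms need be unital. The
setting of~\cite{Gar} is $k=\bb Z$, but the statements we take from there
hold for any $k$ with the same proofs. Throughout, $\Re$ is a skeletally
small \emph{admissible} category: a full subcategory of algebras closed
under ideals, quotients, fibre products and $A\mapsto A[t]$.

A homomorphism $A\to B[t]$ is an elementary homotopy between its values at
$t=0$ and $t=1$. We write $[A,B]$ for the set of classes of the
equivalence relation so generated. If $A$ is $\bb N$-graded, then
$A_0\to A$ and $A\to A_0$ are homotopy equivalences.

Put $\bb Z[\Delta^n]=\bb Z[t_0,\dots,t_n]/(\sum t_i-1)$ and
$B[\Delta^n]=B\otimes_{\bb Z}\bb Z[\Delta^n]$. The simplicial set
$\Sing(A,B)=\Hom(A,B[\Delta])$ is pointed at zero, and its set of
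components is $[A,B]$. It is homotopy invariant in $B$ by~\cite[3.2]{Gar}.
It is also homotopy invariant in $A$. Indeed, an elementary homotopy
$a\mapsto\sum h_i(a)t^i$ induces the simplicial homotopy
$(\phi,v)\mapsto\sum(\phi\circ h_i)\,v^*(t_1)^i$, where $v:[n]\to[1]$.

\begin{defs}
A \emph{family of fibrations} $\ff F$ is a class of surjections in $\Re$
with the following properties. It contains the isomorphisms and the maps
$A\to0$. It is closed under composition and base change. Every
homomorphism is a homotopy equivalence followed by a member of $\ff F$.
A cartesian square along a member of $\ff F$ is called
\emph{distinguished}.
\end{defs}

By~\cite[3.10]{Gar} this agrees with the definition in~\cite[\S4.1]{Gar}.
All surjections, the $k$-split surjections and the $GL$-fibrations are
saturated examples.

\begin{defs}
A functor $X$ from $\Re$ to an $\infty$-category $\cc T$ with finite
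limits is \emph{quasi-fibrant} if it inverts the maps $A\to A[t]$, takes
$0$ to a final object, and takes distinguished squares to cartesian
squares.
\end{defs}

Let $\cc S$ and $Sp$ denote the $\infty$-categories of spaces and spectra,
and let $\cc Q\subset\Fun(\Re,\cc S)$ consist of the quasi-fibrant
functors. By~\cite[4.5--4.7]{Gar}, $\cc Q$ underlies the model category
$U\Re_{I,J}$, and the reflection onto $\cc Q$ is the functor $Ex_{I,J}$.
Each $X\in\cc Q$ has an essentially unique base point, since
$X(0)\simeq*$. So the homotopy category of $\cc Q$ is also
$\Ho_{I,J,\bullet}(\Re)$.

A \emph{quasi-isomorphism} is a homomorphism inverted by all $X\in\cc Q$.
The quasi-isomorphisms and $\ff F$ make $\Re$ a category of fibrant
objects~\cite[5.1]{Gar}. Let $\gamma:\Re\to\cc D^-$ be the
$\infty$-categorical localization at the quasi-isomorphisms. Its homotopy
category is $D^-=D^-(\Re,\ff F)$. For algebras $A$ and $B$, the symbol
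$\Map(A,B)$ denotes the mapping space in $\cc D^-$.

\section{The embedding theorem}\label{emb}

In this section $\ff F$ is arbitrary.

\begin{prop}\label{univ}
The $\infty$-category $\cc D^-$ is pointed and has finite limits.
Composition with $\gamma$ identifies left exact functors $\cc D^-\to\cc T$
with quasi-fibrant functors $\Re\to\cc T$.
\end{prop}

\begin{proof}
Localizations preserve initial and final objects, so $\cc D^-$ is pointed.
If $X:\Re\to\cc T$ is quasi-fibrant, then $\Map_{\cc T}(T,X(-))$ lies in
$\cc Q$ for each $T\in\cc T$. Hence $X$ inverts quasi-isomorphisms and
factors through $\gamma$. The rest is (A1) of the Addendum.
\end{proof}

Let $\OF$ be the loop functor of $\cc D^-$. Concretely, $\OF A$ is the
kernel of any fibration $P\to A$ with $P$ homotopy equivalent to $0$. Let
$\cc D$ be the stable $\infty$-category obtained by inverting $\OF$, as in
(A3). Write $D=D(\Re,\ff F)$ for its homotopy category and $\bb K(A,B)$
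for its mapping spectra.

\begin{thm}\label{embed}
Let $\ff F$ be any family of fibrations.
\begin{enumerate}
\item The fibre sequences $\OF C\to A\to B\to C$ form a left triangulation
of $D^-$, that is, they satisfy the axioms {\rm(LT1)--(LT4)}
of~\cite[5.6]{Gar} with $\OF$ in place of $\Omega$. For saturated $\ff F$
the loop functor and the triangles are those of~\cite{Gar}.
\item There is a natural equivalence $Ex_{I,J}(rA)\simeq\Map(A,-)$. The
functor $r:(D^-)^{\op}\to\Ho_{I,J,\bullet}(\Re)$ is fully faithful and
takes left triangles to cofibre sequences.
\item The compact objects of $\cc Q$ are the retracts of objects in the
image of $r$. The homology theory associated to any pointed simplicial
functor is a filtered colimit of theories $D^-(A,\OF^*-)$.
\item $D$ is triangulated, and $\Sigma^\infty r$ embeds $\cc D^{\op}$
fully faithfully in the stabilization of $\cc Q$.
\end{enumerate}
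\end{thm}

\begin{proof}
(1) For $h:B\to C$ form the successive pullbacks in $\cc D^-$
   $$\xymatrix@R=1.3pc{\OF B\ar[r]\ar[d]&\OF C\ar[r]\ar[d]^f&0\ar[d]\\
      0\ar[r]&A\ar[r]\ar[d]&B\ar[d]^h\\
      &0\ar[r]&C.}$$
This gives (LT1) and the rotation axiom (LT2). The upper left arrow is
$\OF h$ followed by the inversion of the loop object, as in the proof
of~\cite[1.1.2.14]{HA}. A commutative square in $D^-$ lifts to a square in
$\cc D^-$ and so induces a map of such diagrams. This is (LT3).

For $h':C\to C'$ let $u:\fib(h')\to C$ be the projection. Then
$\fib(h'h)=\fib(h')\times_CB$. Therefore
$\fib(h)\to\fib(h'h)\to\fib(h')$ is the base change along $u$ of the fibre
sequence of $h$, and its connecting map is $f\circ\OF u$. This is (LT4).

If $\ff F$ is saturated, then $\Omega C\to EC\to C$ is a natural fibre
sequence with contractible middle term, so $\OF\simeq\Omega$. The fibre
sequence of a homomorphism $B\to C$ is then
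$\Omega C\to B\times_CEC\to B\to C$. Up to isomorphism these are the left
triangles of~\cite[\S5.2]{Gar}.

(2)--(4) By Proposition~\ref{univ} and (A2) we have
$\cc Q\simeq\Ind((\cc D^-)^{\op})$. For $X\in\cc Q$, the Yoneda lemmas for
$\cc D^-$ and for $\Re$ identify with $X(A)$ both the space of maps
$\Map(A,-)\to X$ and the space of maps $rA\to X$. So $rA\to\Map(A,-)$ is
the reflection of $rA$ in $\cc Q$. Thus $r$ is the Yoneda embedding of
$(\cc D^-)^{\op}$ in its Ind-completion. All the assertions now follow
from (A2) and (A3).
\end{proof}

In the setting of~\cite{GarII}, the spectrum denoted there by $\bb K(A,-)$
is shown to be a fibrant replacement of $\Sigma^\infty rA$. By (4) it
agrees with ours.

\section{Elementary covers}\label{cov}

In this section $\ff F$ consists of all surjections. For an ideal $I$ of
an algebra $R$, the surjection $R[t]\to R[t]/tI[t]$ is a homotopy
equivalence, since both algebras are graded with degree zero part $R$.

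\begin{defs}
An \emph{elementary cover} of $A$ is a base change of
$R[t]\to R[t]/tI[t]$ along a homomorphism $A\to R[t]/tI[t]$, where
$R\in\Re$.
\end{defs}

Elementary covers are base changes of trivial fibrations, so they are
quasi-isomorphisms.

\begin{lem}\label{horn}
Let $B\to C$ be surjective. Every horn lifting problem for
$\Sing(A,B)\to\Sing(A,C)$ becomes solvable on some elementary cover
of~$A$.
\end{lem}

\begin{proof}
For the horn $K=\Lambda^n_i$ let $B^K$ be the algebra of simplicial maps
$K\to B[\Delta]$. The problem is to lift a homomorphism from $A$ through
   $$B[\Delta^n]\longrightarrow B^K\times_{C^K}C[\Delta^n].$$
This map is onto, because a surjection of simplicial groups is a Kan
fibration. Denote the coordinates $t_j$, $j\neq i$, by
$u_1,\dots,u_{n-1},t$. The faces of $K$ are the coordinate hyperplanes. So
the kernel is $u_1\cdots u_{n-1}t\,N[u,t]$, where $N=\ker(B\to C)$. The
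map is therefore $R[t]\to R[t]/tI[t]$ with $R=B[u]$ and
$I=u_1\cdots u_{n-1}N[u]$.
\end{proof}

There are universal elementary covers. Given a function $d:A\to\bb N$, let
$R_d$ be the coproduct of $A$ and the free algebra on symbols $x_{a,i}$,
where $a\in A$ and $1\leq i\leq d(a)$. Put $X_a=a+\sum_ix_{a,i}t^i$. Let
$I_d$ be the ideal generated by the coefficients of the polynomials
   $$X_{a+b}-X_a-X_b,\qquad X_{ab}-X_aX_b,\qquad X_{ca}-cX_a\quad(c\in k).$$
These have no constant term, so $a\mapsto X_a$ is a homomorphism
$A\to R_d[t]/tI_d[t]$. Let $Q_dA\to A$ be the corresponding cover.

Every homomorphism $\phi:A\to R[t]/tI[t]$ lifts to $R[t]$ on some $Q_dA$.
To see this, represent each $\phi(a)$ by a polynomial, of degree at most
$d(a)$ say. The coefficients define a homomorphism $R_d\to R$ carrying
$I_d$ into $I$, and $Q_dA\to R_d[t]\to R[t]$ is the lift.

We now iterate. The construction is a small object argument for
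pro-objects, as used for $C^*$-algebras in~\cite{BJM}. For each $A'$ choose
a set $\Cov(A')$ of elementary covers such that every map
$A'\to R[t]/tI[t]$ lifts on one of them. One may always take
representatives of all elementary covers. One may take the $Q_dA'$ if the
algebras $R_d$ lie in $\Re$.

Let $\Gamma_0$ be a point, labelled by $A$. Suppose given a directed set
$\Gamma_n$ and an inverse system $(A_\lambda)_{\lambda\in\Gamma_n}$. Let
$\Gamma_{n+1}$ consist of the pairs $(\lambda,S)$, where
$\lambda\in\Gamma_n$ and $S$ is a finite set of pairs $(\mu,c)$ with
$\mu\leq\lambda$ and $c\in\Cov(A_\mu)$. Order it componentwise. Define
$A_{(\lambda,S)}$ as the fibre product over $A_\lambda$ of the base changes
of the covers in $S$. Embed $\Gamma_n$ in $\Gamma_{n+1}$ by
$\lambda\mapsto(\lambda,\emptyset)$ and put $\Gamma=\bigcup_n\Gamma_n$.
This set is directed, and each $A_\lambda\to A$ is a finite composite of
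elementary covers. Given an elementary cover of $A_\lambda$, some
transition map $A_\mu\to A_\lambda$ factors through it.

\begin{thm}\label{formula}
There is an equivalence
$\Map(A,B)\simeq\colim_{\lambda\in\Gamma}\Sing(A_\lambda,B)$, natural in
$B\in\Re$. In particular $D^-(A,B)=\colim_\lambda[A_\lambda,B]$.
\end{thm}

\begin{proof}
Denote the colimit by $X(B)$. The functor $X$ is homotopy invariant and
preserves finite limits strictly. By Lemma~\ref{horn} it takes surjections
to Kan fibrations. Hence $X\in\cc Q$.

The map $rA_\lambda\to\Sing(A_\lambda,-)$ is inverted by
$Ex_{I,J}$~\cite[3.8]{Gar}. So for $Y\in\cc Q$ the space of maps $X\to Y$
is $\holim_\lambda Y(A_\lambda)\simeq Y(A)$. Thus $X$ is the reflection of
$rA$, and Theorem~\ref{embed}(2) applies.
\end{proof}

\begin{cor}\label{small}
The left derived category of all algebras has small Hom-sets. For each
infinite cardinal $\kappa\geq|k|$, it contains the left derived category
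of the algebras of cardinality at most $\kappa$ as a full subcategory.
\end{cor}

\begin{proof}
Apply the theorem in a larger universe, using only the covers $Q_d$. The
system $(A_\lambda)$ is small and depends only on $A$. Its terms have
cardinality at most $|A|+|k|+\aleph_0$.
\end{proof}

\section{Commutative targets}\label{comm}

\subsection{Normal domains}
Let $\ff F$ be arbitrary again. Since $\gamma$ is homotopy invariant, there
is a natural map $\Sing(A,B)\to\Map(A,B)$. It induces
$\Sigma^\infty\Sing(A,B)\to\bb K(A,B)$. We study these maps as functors of
the \emph{first} variable.

\begin{lem}\label{crit}
Suppose that $B\in\Re$ and that $\Sing(-,B)$ takes distinguished squares
to homotopy pushouts. Then both maps are equivalences for all $A\in\Re$.
Moreover $\Map(-,B)$ takes finite limits in $\cc D^-$ to finite colimits
of pointed spaces.
\end{lem}

\begin{proof}
The functor $\Sing(-,B):\Re\to\cc S_*^{\op}$ is quasi-fibrant, so it
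descends to a left exact functor on $\cc D^-$. For any presheaf of spaces
$Y$ on $\cc D^-$, maps $\Sing(-,B)\to Y$ can be computed over $\Re$, because
$\gamma$ is a localization. They form the space
$\holim_nY(B[\Delta^n])\simeq Y(B)$. So $\Sing(-,B)$ is represented on
$\cc D^-$ by $B$, with universal element $1_B$.

Likewise $\Sigma^\infty\Sing(-,B)$ extends to an exact functor
$\cc D^{\op}\to Sp$. Its maps to any exact functor $Y$ form the space
$\Omega^\infty Y(B)$, since $Y(0)=0$. By (A3) it is $\bb K(-,B)$.
\end{proof}

A commutative unital domain $R$ is \emph{completely integrally closed} if
an element $z$ of its fraction field lies in $R$ whenever $cz^n\in R$ for
some nonzero $c\in R$ and all $n\geq1$. Noetherian normal domains have this
property, and it passes to polynomial rings~\cite[V, \S1.4]{Bou}.

\begin{lem}\label{extend}
Let $I$ be an ideal of an algebra $A$, and let the algebra $R$ be a
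completely integrally closed domain. Every nonzero homomorphism
$\phi:I\to R$ extends uniquely to $A$.
\end{lem}

\begin{proof}
Choose $x\in I$ with $\phi(x)\neq0$. An extension must be given by
$\psi(a)=\phi(ax)/\phi(x)$, which is a $k$-linear map to the fraction field
extending $\phi$. For $y\in I$ we have
$\phi(ya)\phi(x)=\phi(y)\phi(ax)$, so $\phi(ya)=\phi(y)\psi(a)$. Hence
   $$\phi(x)\psi(ab)=\phi(xab)=\phi(xa)\psi(b)=\phi(x)\psi(a)\psi(b),$$
and $\psi$ is multiplicative. Finally $\phi(x)\psi(a)^n=\phi(xa^n)\in R$
for all $n\geq1$, so $\psi(a)\in R$.
\end{proof}

\begin{cor}\label{push}
For such an $R$, the functor $\Hom(-,R)$ takes every cartesian square along
a surjection to a pushout of sets along an injection.
\end{cor}

\begin{proof}
Let $B\to C$ be onto with kernel $I$. By the lemma, the complement of
$\Hom(C,R)$ in $\Hom(B,R)$ restricts bijectively to
$\Hom(I,R)\setminus\{0\}$. The same holds for any base change of $B\to C$,
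since it has the same kernel.
\end{proof}

\begin{thm}\label{normal}
Let $\ff F$ be any family of fibrations and let $R\in\Re$ be a completely
integrally closed domain. For every $A\in\Re$ the natural maps
   $$\Sing(A,R)\longrightarrow\Map(A,R),\qquad
     \Sigma^\infty\Sing(A,R)\longrightarrow\bb K(A,R)$$
are equivalences. In particular $D^-(A,R)=[A,R]$.
\end{thm}

\begin{proof}
Apply Corollary~\ref{push} to each $R[\Delta^n]$. A pushout of simplicial
sets along an injection is a homotopy pushout, so Lemma~\ref{crit} applies.
\end{proof}

\begin{cor}\label{spheres}
Suppose that $k\in\Re$ is a completely integrally closed domain, such as
$\bb Z$ or a field. Then the cotensor $K\mapsto k^K$ is a fully faithful
contravariant embedding of finite pointed spaces in $\cc D^-$. One has
   $$D^-(\OF^mk,\OF^nk)=\pi_n(S^m),$$
and $\bb K(k,k)$ is the sphere spectrum.
\end{cor}

\begin{proof}
Homomorphisms from $k$ correspond to idempotents, so $\Sing(k,k)=S^0$. By
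the last assertion of Lemma~\ref{crit}, $\Map(k^K,k)\simeq K$. Hence
$\Map(k^K,k^{K'})$ is the space of pointed maps $K'\to K$.
\end{proof}

Thus $D^-\to D$ is neither full nor faithful for such $k$: consider
$\pi_0(S^0)$ and $\pi_3(S^2)$.

Let $k=\bb C$ and $\sigma=(t-1)\bb C[t^{\pm1}]$. Garkusha~\cite{GarII}
stabilizes further with respect to $r\sigma$. He obtains an infinite loop
space $\cc K^\sigma(\bb C,\bb C)$ with
   $$\pi_n\cc K^\sigma(\bb C,\bb C)=
     \colim_m\pi_n\bb K(\sigma^{\otimes m},\sigma^{\otimes m}),$$
the transition maps being given by tensoring with $\sigma$. He asks whether
it has the homotopy type of $\Omega^\infty\Sigma^\infty S^0$ for some
category $\Re$ of commutative algebras.

\begin{cor}\label{sigma}
For every $\Re$ for which it is defined, $\cc K^\sigma(\bb C,\bb C)$ has
infinite fundamental group. So it is never equivalent to
$\Omega^\infty\Sigma^\infty S^0$.
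\end{cor}

\begin{proof}
The algebra $\sigma^{\otimes m}$ is the ideal generated by $\prod(t_i-1)$
in $\bb C[t_1^{\pm1},\dots,t_m^{\pm1}]$, and the units of $\bb C[\Delta^n]$
are constant. By Lemma~\ref{extend}, $\Sing(\sigma^{\otimes m},\bb C)$ is
the discrete set $(\bb C\setminus\{0,1\})^m$ with a base point added. So
$\pi_1\bb K(\sigma^{\otimes m},\bb C)$ is an $\bb F_2$-vector space with
basis $\eta\cdot z$, where $z\in(\bb C\setminus\{0,1\})^m$ and $\eta$ is
the Hopf class.

For $c\geq1$ let $f_c$ be the endomorphism $t\mapsto t^c$ of $\sigma$.
Composition with evaluation at $(2,\dots,2)$ takes
$\eta\cdot(f_c\otimes1\otimes\cdots\otimes1)$ to
$\eta\cdot(2^c,2,\dots,2)$. Hence the classes $\eta\cdot f_c$ remain
distinct at every stage of the colimit.
\end{proof}

\subsection{Nagata rings}
Let $\cc N$ be the category of completely integrally closed domains in
$\Re$ and unital homomorphisms. For a commutative unital $B$, the limits
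below are taken over the unital maps $B\to R$ with $R\in\cc N$. Recall that
a Nagata ring is noetherian and that its reduced finite algebras have
finite normalization. Finitely generated commutative algebras over $\bb Z$
or a field are examples.

\begin{thm}\label{nagata}
Let $\ff F$ consist of all surjections. Let $B$ be a Nagata ring whose
finite commutative algebras lie in $\Re$. Then for every $A\in\Re$
   $$\bb K(A,B)\simeq\holim_{B\to R}\Sigma^\infty\Sing(A,R).$$
The natural map $D^-(A,\Omega^nB)\to\pi_n\holim_{B\to R}\Sing(A,R)$ is
bijective for $n\geq1$ and injective for $n=0$.
\end{thm}

\begin{proof}
Fix $X\in\cc Q$ and put $\widehat X(C)=\holim_{C\to R}X(R)$ for commutative
unital $C$. Call $C$ \emph{good} if $X(C)\to\widehat X(C)$ is a
monomorphism of spaces, that is, an equivalence onto a union of
components. The zero ring and the objects of $\cc N$ are good. There are
two ways to produce more good algebras.

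First, $\widehat X(C)$ is the space of maps from the functor of unital
homomorphisms $C\to(-)$ on $\cc N$ to $X|_{\cc N}$. By
Corollary~\ref{push}, $\widehat X$ takes cartesian squares of unital maps
along a surjection to cartesian squares. So does $X$, and monomorphisms are
closed under limits. Hence such a fibre product of good algebras is good.
This includes finite products.

Second, let $N\subset C$ be an ideal with $N^2=0$. Then
$C\times_{C/N}C=C\oplus N$ is graded, with the diagonal in degree zero. So
the diagonal $X(C)\to X(C)\times_{X(C/N)}X(C)$ is an equivalence, and
$X(C)\to X(C/N)$ is a monomorphism. Since
$\widehat X(C)=\widehat X(C/N)$, the algebra $C$ is good if $C/N$ is. The
same follows for nilpotent $N$.

We show that each finite commutative $B$-algebra $C\neq0$ is good, by
noetherian induction on its support in $\operatorname{Spec}B$. We may assume
$C$ reduced. Its normalization $\widetilde C$ is a finite product of
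noetherian normal domains, hence good. The conductor $\ff c$ lies in no
minimal prime of $C$, while every prime of $C$ over a generic point of the
support is minimal. So $C/\ff c$ and $\widetilde C/\ff c$ have smaller
support, and are good. Then
$C=C/\ff c\times_{\widetilde C/\ff c}\widetilde C$ is good.

Thus $B$ is good. Take $X=\Map(A,-)$ and
$X=\Omega^\infty\Sigma^m\bb K(A,-)$ for all $m$, and use
Theorem~\ref{normal}.
\end{proof}

\begin{exa}
Surjectivity can fail for $n=0$. Let $\Re$ consist of the countable
commutative rings, $A=\bb Z/2$ and $B=\bb Z/4$. Idempotents in a
commutative polynomial ring are constant. So the set-valued functor $rA$ is
already quasi-fibrant, and $D^-(A,B)=\Hom(A,B)$ has one element. The
homotopy limit is $\Sing(A,\bb F_2)=S^0$.
\end{exa}

\section{A non-saturated family of fibrations}\label{sat}

Let $k\in\Re$ be a completely integrally closed domain, and let
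   $$B=\{f\in k[t]\mid f(0)=f(1)\}.$$
Call a square in $\Re$ a \emph{$B$-square} if $\Sing(-,B)$ takes it to a
homotopy pushout. Let $\ff F_B$ be the class of surjections all of whose
base change squares are $B$-squares.

\begin{lem}
$\ff F_B$ is a family of fibrations.
\end{lem}

\begin{proof}
The fibre product of \emph{two} surjections is a $B$-square. Indeed, the
kernels of the two projections have product zero, so a homomorphism to the
domain $B[\Delta^n]$ kills one of them. It kills both exactly when it
factors through the common quotient. In particular the maps $A\to0$ lie in
$\ff F_B$, as do the isomorphisms. Closure under composition and base
change follows from the pasting law for pushouts.

To factor $u:A\to C$, put
   $$A_1=\{(a,f)\in A\times C[t]\mid f(0)=u(a)\},\qquad q(a,f)=f(1),$$
   $$P=\{(x,g)\in A_1\times C[t]\mid g(0)=q(x)\},\qquad p(x,g)=g(1).$$
The inclusions $A\to A_1\to P$ by constant paths are homotopy equivalences,
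and $p$ is onto. Given $C'\to C$, form the cartesian squares
   $$\xymatrix@R=1.4pc{P'\ar[r]\ar[d]&C_1\ar[r]\ar[d]&C'\ar[d]\\
      P\ar[r]\ar[d]&C[t]\ar[r]^{t=1}\ar[d]^{t=0}&C\\
      A_1\ar[r]^q&C.}$$
The map $q$ and the vertical maps $C[t]\to C$ and $C_1\to C$ are onto. So
the lower square and the left rectangle are $B$-squares, and therefore so
is the upper left square. The right square is one too, since its horizontal
maps are homotopy equivalences. Hence the upper rectangle is a $B$-square,
and $p\in\ff F_B$.
\end{proof}

The use of a domain to distinguish a loop from a subdivided loop also
appears in~\cite[\S3]{ER}.

\begin{thm}\label{nonsat}
For $\ff F=\ff F_B$ the objects $\Omega k$ and $\OF k$ are not isomorphic
in $D^-$. The standard triangles of~\cite[\S5.2]{Gar}, formed with the loop
ring $\Omega$, violate the rotation axiom {\rm(LT2)}.
\end{thm}

\begin{proof}
Lemma~\ref{crit} applies to $B$. It shows that
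$D^-(\OF k,B)=\pi_0\Sigma\Sing(k,B)$ is a point and that
$D^-(\Omega k,B)=[\Omega k,B]$.

Write $\Omega k=(x^2-x)k[x]$. By Lemma~\ref{extend}, every homomorphism
from $\Omega k$ to a polynomial ring over $k$ is a substitution
$x\mapsto f$. The polynomial $f$ is unique, except that $f=0$ and $f=1$
both give zero. For a homomorphism to $B$ define its degree as $f(1)-f(0)$.

An elementary homotopy $\Omega k\to B[s]$ is given by some $f(t,s)$ such
that $f(0,s)$ and $f(1,s)$ define the same map to $k[s]$. These two
polynomials are equal or both lie in $\{0,1\}$. Their difference is thus
independent of $s$, and the degree is a homotopy invariant. The inclusion
$x\mapsto t$ has degree $1$. So $[\Omega k,B]$ is not a point, and
$\Omega k\not\cong\OF k$.

Choose a fibration $P\to k$ with $P\simeq0$. Its standard triangle is
$\Omega k\to\OF k\to P\to k$. If its rotation were a left triangle, then
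$\Omega k$ would be the fibre of $\OF k\to P$, which is $\OF k$.
\end{proof}

\section{The Morita stable category}\label{mor}

In this section $\Re$ consists of all algebras of cardinality at most
$\kappa$, for an infinite cardinal $\kappa\geq|k|$, and $\ff F$ consists of
all surjections. Let $\cc D_{mor}$ be the Verdier quotient of $\cc D$ by
the cones of the corner embeddings $A\to M_nA$. Denote its mapping spectra
by $\bb K^{mor}(A,B)$. Over a field all surjections split linearly, and
these are the spectra of~\cite{GarI,GarII}.

A unital algebra $B$ is called \emph{regular} if it is right noetherian and
its finitely generated right modules have finite projective dimension. Then
$B[t]$ is regular as well~\cite[XII.2]{Bass}. By a \emph{bimodule} we mean
a unital right $B$-module $M$ with a homomorphism $A\to\End_B(M)$. Let
$\cc M(A,B)$ be the category of bimodules which are finitely generated over
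$B$. Let $\cc P(A,B)$ be the exact category of those which are also
projective over $B$. All $K$-theory spectra are connective.

The face maps of $B[\Delta]$ are not flat, so we also need a derived
model. Let $\cc C(A,B)$ consist of the objects in the derived
$\infty$-category of bimodules which are perfect over $B$. It is
contravariant in $A$, and derived base change over $\bb Z[\Delta]$ makes
$\cc C(A,B[\Delta])$ simplicial. For regular $B$ the standard $t$-structure
on $\cc C(A,B)$ is bounded, with heart $\cc M(A,B)$. Hence
$K\cc M(A,B)\simeq K\cc C(A,B)$ by (A5), naturally in $A$. Put
   $$G(A,B)=\cofib\bigl(K\cc C(0,B)\to K\cc C(A,B)\bigr),\qquad
     GH(A,B)=|G(A,B[\Delta])|.$$

Let $\cc E\subset\Fun(\Re^{\op},Sp)$ consist of the presheaves which vanish
at $0$, take extensions to fibre sequences, and invert $A\to A[t]$ and
$A\to M_nA$. These are the local objects for a set of maps, so there is an
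exact reflection $L$ onto $\cc E$. By Proposition~\ref{univ} and (A3),
$\cc E$ is the category of exact functors $\cc D_{mor}^{\op}\to Sp$. For a
presheaf of spaces $N$ put $\ell(N)=L\Sigma^\infty_+N$. The Yoneda lemma
gives
   $$j(B):=\bb K^{mor}(-,B)\simeq\ell(\Hom(-,B)).$$
Since $j(0)=0$, the functor $L$ kills constant presheaves. In particular
$\ell(N)=L\Sigma^\infty N$ for pointed $N$.

We shall prove that $GH(-,B)$ lies in $\cc E$ and that its reflection is
$j(B)$.

\subsection{Excision for bimodules}

\begin{prop}\label{exc}
If $B$ is regular, then $GH(-,B)\in\cc E$.
\end{prop}

\begin{proof}
Let $I$ be an ideal of $A$, and drop $B$ from the notation. Let $\cc M^I(A)$
be the Serre subcategory of bimodules killed by a power of $I$. By
d\'evissage and localization~\cite[\S5]{Q},
   $$\cofib\bigl(K\cc M(A/I)\to K\cc M(A)\bigr)\simeq
     K\bigl(\cc M(A)/\cc M^I(A)\bigr),$$
and likewise with $I$ in place of $A$. So $G(-,B)$ takes the extension to a
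fibre sequence if restriction
$\cc M(A)/\cc M^I(A)\to\cc M(I)/\cc M^I(I)$ is an equivalence.

For $M\in\cc M(I)$ put
   $$\Phi(M)=IM/\{m\in IM\mid Im=0\}.$$
It is finitely generated, because $B$ is noetherian. Let $A$ act on it by
$a\sum x_im_i=\sum(ax_i)m_i$. This is well defined, since
$y\sum(ax_i)m_i=(ya)\sum x_im_i$ for $y\in I$. The natural maps
$\Phi(M)\leftarrow IM\to M$ have kernels and cokernels killed by $I$, and
they are $A$-linear if $M\in\cc M(A)$. Hence $\Phi$ descends to the quotient
categories and is inverse to restriction.

If $A$ is unital, then $\cc M(A)$ is the product of $\cc M(0)$ and the
category of unital bimodules. The corner embedding therefore induces on $G$
the map given by the Morita equivalence $M\mapsto e_{11}M$. For arbitrary
$A$, matrix stability follows by excision from the unitalization
$A\to A^+\to k$. All this applies to each $B[\Delta^n]$ and passes to the
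realization.

Finally let $h:A\to A'[t]$ be an elementary homotopy. The functor
$M\mapsto M[t]$ gives a map $GH(A',B)\to GH(A,B[t])$. Its composites with
base change along $t=0$ and $t=1$ are $h_0^*$ and $h_1^*$. These two base
change maps are homotopic, since realization over $\bb Z[\Delta]$ makes a
functor homotopy invariant~\cite[3.1, 3.2]{Gar}. So $GH(-,B)$ inverts
homotopy equivalences.
\end{proof}

\subsection{Projective bimodules}
By a monoid we mean an $E_\infty$-monoid in spaces. For a monoid $N$ let
$\mathbf BN$ be its bar construction. Its group completion is the
connective spectrum
\begin{equation}\label{gp}
   N^{\gp}=\colim_m\Sigma^{-m}\Sigma^\infty\mathbf B^mN.
\end{equation}
We use the following standard fact twice. If $Y$ is a simplicial object in
a stable $\infty$-category with $Y_0=0$ whose Segal maps $Y_n\to Y_1^n$ are
equivalences, then $\Sigma Y_1\to|Y|$ is an equivalence.

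\begin{lem}\label{monoid}
If $N$ is a presheaf of monoids on $\Re$ with $N(0)\simeq*$, then
$\ell(N)\to L(N^{\gp})$ is an equivalence.
\end{lem}

\begin{proof}
Write the underlying presheaf as $\colim_{i\in\cc I}\Hom(-,A_i)$.
Evaluation at $0$ shows that $\cc I$ is weakly contractible. Therefore
   $$\ell(N^n)\simeq\colim_{\cc I^n}j(A_{i_1}\times\cdots\times A_{i_n})
     \simeq\colim_{\cc I^n}\bigl(j(A_{i_1})\oplus\cdots\oplus j(A_{i_n})\bigr)
     \simeq\ell(N)^n,$$
the equivalence being induced by the projections. So
$\Sigma\ell(N)\simeq\ell(\mathbf BN)$. The same applies to each
$\mathbf B^mN$, and the claim follows from~\eqref{gp}.
\end{proof}

A homomorphism $A\to B=\End_B(B)$ makes $B$ a bimodule. This defines a map
$\Sigma^\infty_+\Hom(-,B)\to K\cc P(-,B)$.

\begin{prop}\label{proj}
For every unital $B$ the induced map $j(B)\to LK\cc P(-,B)$ is an
equivalence.
\end{prop}

\begin{proof}
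We first treat direct sum $K$-theory. Let $V(A)$ be the groupoid of
isomorphisms of $\cc P(A,B)$, a monoid under $\oplus$, so that
$V^{\gp}=K^\oplus\cc P(-,B)$. Let $N$ be the cofibre, in monoids, of the map
from the constant presheaf $V(0)$ to $V$. It is the bar construction
$|[q]\mapsto V\times V(0)^q|$, and $N(0)\simeq*$. Group completion preserves
cofibres and $L$ kills constants. So $L(V^{\gp})\simeq\ell(N)$ by
Lemma~\ref{monoid}.

Let $\cc J$ be the category of finitely generated projective $B$-modules
and split injections with a chosen complement. Extension by zero makes
$X\mapsto\End_B(X)$ a functor $\cc J\to\Re$. Consider the category of
elements of the functor $X\mapsto\Hom(A,\End_B(X))$. A chain of $q$ arrows
in it amounts to an object of $V(A)$ and $q$ complements, so the groupoid of
such chains is $V(A)\times V(0)^q$. Hence
   $$N\simeq\colim_{X\in\cc J}\Hom(-,\End_B(X)),\qquad
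     \ell(N)\simeq\colim_{X\in\cc J}j(\End_B(X)).$$

Let $\cc J_0\subset\cc J$ be the full subcategory of modules isomorphic to
some $B^n$, $n\geq1$. For $X\in\cc J$, the comma category $X/\cc J_0$ is
equivalent to the full subcategory of those $Z\in\cc J$ with
$X\oplus Z\in\cc J_0$. Fix one such $Z_0$. The natural arrows
$Z\to Z\oplus X\oplus Z_0\leftarrow Z_0$ contract this category. So
$\cc J_0$ is cofinal. Taking $X=0$ shows that it is weakly contractible.

An arrow $B^m\to B^n$ in $\cc J_0$, followed by the standard arrow
$B^n\to B^{n+m}$, has free complement. The composite is thus isomorphic to a
standard arrow. By matrix stability $j\circ\End_B$ inverts the standard
arrows, and hence all arrows of $\cc J_0$. We conclude that
\begin{equation}\label{sum}
   j(B)\simeq LK^\oplus\cc P(-,B),
\end{equation}
compatibly with base change along unital homomorphisms.

Now use Waldhausen's $S_\bullet$-construction. Group completion commutes
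with realization, so $\Sigma K\cc P\simeq|K^\oplus S_\bullet\cc P|$. Let
$T_nB$ be the algebra of triangular $n\times n$ matrices. Its finitely
generated projective modules are the chains of split injections
$X_1\to\cdots\to X_n$ of finitely generated projective $B$-modules. Thus
$S_n\cc P(A,B)\simeq\cc P(A,T_nB)$, and the Segal map is base change along
the diagonal part $T_nB\to B^n$. That homomorphism is a homotopy
equivalence, being the projection of a graded algebra to degree zero.
By~\eqref{sum} for $T_nB$, the Segal maps of
$LK^\oplus S_\bullet\cc P(-,B)$ are equivalences. Hence
$LK^\oplus\cc P(-,B)\simeq LK\cc P(-,B)$.
\end{proof}

\subsection{Local resolutions}
An object of $\cc M(A,B)$ need not be a quotient of an object of
$\cc P(A,B)$, so the resolution theorem does not apply directly. It does
apply locally. Give $\Re$ the Grothendieck topology generated by the
surjections $A'\to A$.

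\begin{lem}\label{sheaf}
Every $Y\in\cc E$ is a sheaf. Hence $\ell$ inverts the maps which become
equivalences after sheafification.
\end{lem}

\begin{proof}
Let $A'_\bullet$ be the \v Cech nerve of a surjection $A'\to A$ with kernel
$I$. There are fibre sequences $Y(A)\to Y(A'_n)\to Y(I^{\times(n+1)})$. The
simplicial algebra $I^{\times(\bullet+1)}$ is the \v Cech nerve of the split
surjection $I\to0$. So the totalization of the third term is $Y(0)=0$. Now
apply (A4).
\end{proof}

\begin{prop}\label{resol}
If $B$ is regular, then $LK\cc P(-,B)\to LK\cc M(-,B)$ is an equivalence.
\end{prop}

\begin{proof}
Let $\cc M_i(A)$ consist of the bimodules in $\cc M(A,B)$ of projective
dimension at most $i$ over $B$. Then $\cc M_0=\cc P$ and
$\cc M=\bigcup_i\cc M_i$. So it suffices to treat
$\cc M_{i-1}\subset\cc M_i$ for $i\geq1$.

We follow Quillen's proof of~\cite[\S4, Theorem~3]{Q}. The subcategory
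$\cc M_{i-1}$ is closed under extensions and admissible subobjects in
$\cc M_i$. Factor the inclusion of $Q$-constructions as
   $$Q\cc M_{i-1}\xrightarrow{\ g\ }\cc Z\xrightarrow{\ f\ }Q\cc M_i,$$
where $\cc Z$ is the full subcategory on the objects of $\cc M_{i-1}$. From
the two closure properties alone, Quillen's proof gives the following. The
functor $g$ is a homotopy equivalence. The comma category $M\backslash f$ is
contractible if $M$ is an admissible quotient of an object of $\cc M_{i-1}$,
and is empty otherwise.

As in the proof of~\cite[Theorem~A]{Q}, the map $|f|$ is naturally the
realization of the maps
\begin{equation}\label{thmA}
   \coprod_{M_n\to\cdots\to M_0}|M_0\backslash f|\longrightarrow
   \coprod_{M_n\to\cdots\to M_0}*\,,
\end{equation}
where the chains lie in $Q\cc M_i(A)$. These are monomorphisms of presheaves
of spaces. They are also locally surjective. Indeed, given
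$M\in\cc M_i(A)$, choose a surjection $P\to M$ from a finitely generated
projective $B$-module and put
   $$A'=\{(a,\phi)\in A\times\End_B(P)\mid\phi\text{ lifts the action of }a\}.$$
The map $A'\to A$ is onto because $P$ is projective, and $P\to M$ is an
admissible epimorphism in $\cc M_i(A')$.

So the maps~\eqref{thmA} become equivalences after sheafification, and so
does $|Q\cc M_{i-1}|\to|Q\cc M_i|$. The latter is a map of presheaves of
monoids. Sheafification preserves finite products and colimits, so it also
inverts all iterated bar constructions of this map. Since
$|Q\cc M_i|^{\gp}=\Sigma K\cc M_i$, the claim follows from
Lemma~\ref{sheaf} and~\eqref{gp}.
\end{proof}

The three propositions combine to give the main result of this section.

\begin{thm}\label{morita}
Let $B\in\Re$ be regular. There is an equivalence
$\bb K^{mor}(A,B)\simeq GH(A,B)$, natural in $A\in\Re$.
\end{thm}

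\begin{proof}
Each $B[\Delta^n]$ is regular. Propositions~\ref{proj} and~\ref{resol} show
that the maps
   $$j(B)\longrightarrow j(B[\Delta^n])\longrightarrow LG(-,B[\Delta^n])$$
are equivalences. As $L$ preserves colimits, $j(B)\simeq L\,GH(-,B)$. By
Proposition~\ref{exc} the latter is $GH(-,B)$.
\end{proof}

\begin{cor}
If $B$ is regular, then $\bb K^{mor}(A,B)$ is connective for every $A$, and
$\bb K^{mor}(k,B)\simeq K(B)$.
\end{cor}

\begin{proof}
Colimits of connective spectra are connective. Moreover $G(k,B)=K(B)$, and
$K$-theory is homotopy invariant on regular rings~\cite[\S6]{Q}.
\end{proof}

\begin{rem}
The same formula cannot hold for $kk$. The algebra $M_\infty k$ acts by zero
on every noetherian module $M$, because the summands $e_{ii}M$ are
independent and mutually isomorphic. So $\bb K^{mor}(M_\infty k,B)=0$ for
regular $B$. On the other hand $kk(M_\infty k,B)=K_0(B)$ by~\cite{CT}.
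\end{rem}

\section{Addendum}

We have used the following general results.

\smallskip\noindent{\bf(A1)} (Cisinski~\cite[7.5.6]{Cis}.) Let $\cc C$ be a
small category of fibrant objects and $\gamma:\cc C\to\cc C[W^{-1}]$ its
$\infty$-categorical localization. Then $\cc C[W^{-1}]$ has finite limits,
and $\gamma$ preserves the final object and pullbacks along fibrations. A
functor $F$ from $\cc C[W^{-1}]$ to an $\infty$-category with finite limits
is left exact if and only if $F\gamma$ has these two properties.

\smallskip\noindent{\bf(A2)} (\cite[\S\S5.3.5, 5.4.2]{HTT}.) If $\cc C$ is a
small $\infty$-category with finite limits, then $\Ind(\cc C^{\op})$ is the
category of left exact functors $\cc C\to\cc S$. Each of these is a filtered
colimit of representables. The Yoneda embedding
$\cc C^{\op}\to\Ind(\cc C^{\op})$ preserves finite colimits, and the compact
objects are the retracts of representables.

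\smallskip\noindent{\bf(A3)} (\cite[\S C.1.1]{SAG}, \cite[\S1.4.2]{HA},
\cite[I.3.3]{NS}.) If $\cc C$ is also pointed, then the colimit
$\cc C[\Omega^{-1}]$ of the iterates of the loop functor is stable. The
functor $\cc C\to\cc C[\Omega^{-1}]$ is universal among left exact functors
to stable $\infty$-categories, and $\Ind(\cc C[\Omega^{-1}]^{\op})$ is the
stabilization of $\Ind(\cc C^{\op})$.

For a small stable $\cc T$ and $T\in\cc T$, the mapping spectrum functor of
maps into $T$ corepresents $Y\mapsto\Omega^\infty Y(T)$ on exact functors
$Y:\cc T^{\op}\to Sp$. Exact functors on a Verdier quotient of $\cc T$ are
the exact functors on $\cc T$ which vanish on the subcategory divided out.

\smallskip\noindent{\bf(A4)} (\cite[\S6.2.2]{HTT},
\cite[Appendix~C]{Hoy}.) Suppose that a topology on a small category with
fibre products is generated by a class of morphisms stable under base change.
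Then a presheaf of spaces or spectra is a sheaf if and only if it satisfies
descent for the \v Cech nerves of these morphisms. Sheafification preserves
colimits and finite limits, and inverts locally surjective monomorphisms. No
hypercompletion is taken.

\smallskip\noindent{\bf(A5)} (Barwick~\cite{Bar}.) If a small stable
$\infty$-category has a bounded $t$-structure, then the inclusion of its
heart induces an equivalence on connective $K$-theory.

\end{document}
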